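\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\JJ}{\mathcal{J}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}

\title{Double spaces with non-ordinary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a double cover of $\PP^n$, $n\ge4$, branched over a
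hypersurface $F$ of degree $2n$ with isolated singularities. For
$n\ge12$ we show that $X$ is birationally super-rigid whenever the log
canonical threshold of $F$ exceeds $\frac12+\frac3{2n}$. In this case
every birational map from $X$ to a Fano variety with canonical
singularities is an isomorphism, and for this assertion the bound is
optimal. If the singular points of $F$ are ordinary, we show for all
$n\ge4$ that $X$ is birationally super-rigid if and only if their
multiplicities are at most $2n-3$.
\end{abstract}

\maketitle

\section{Introduction.}

One way to show that a Fano variety is not rational is to show that it
has no other birational model of the kind produced by the minimal model
program. This approach originates in \cite{IM71}. It is sensitive to
singularities, so one would like to know how singular a Fano variety can
be before new models appear. We work over $\mathbb C$.

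\begin{definition}
A terminal $\mathbb Q$-factorial Fano variety of Picard rank one is
\emph{birationally super-rigid} if every birational map from it to the
total space of a Mori fiber space is an isomorphism.
\end{definition}

Such a variety is not rational, and its birational automorphisms are
biregular.

Let $F\subset\PP^n$ be a hypersurface of degree $2n$ given by
$f(x_0,\dots,x_n)=0$, and let $\pi\colon X\to\PP^n$ be the double cover
$y^2=f$. Then $-K_X\sim H$, where $H$ is the pull-back of a hyperplane.
A singular point of $F$ is \emph{ordinary} if its projectivized tangent
cone is smooth. We write $\lct_O(F)$ for the log canonical threshold of
$F$ at a point $O$, and $\lct(F)$ for the minimum of these numbers.

\begin{remark}
Super-rigidity of $X$ was established in \cite{Is80}, \cite{Pu88} for
smooth $F$, and in \cite{Pu97} for one ordinary point of even
multiplicity at most $2n-4$. Cheltsov \cite{Ch08} proved it when $n\ge4$
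and all singular points of $F$ are ordinary of multiplicity at most
$2n-4$. Later work in higher dimensions treats certain singular loci of
large dimension \cite{Mu10}, and quadratic singularities with a lower
bound on the rank \cite{Pu15}. For $n=3$ see \cite{CP}, \cite{KOPP},
\cite{KOP}, \cite{Pa}.
\end{remark}

Our main result improves the theorem of Cheltsov in two ways. It gives
the exact range for ordinary points, and it allows points that are not
ordinary.

\begin{theorem}\label{theorem:main}
Suppose that $n\ge4$, the singularities of $F$ are isolated, and every
singular point $O\in F$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $O$ is ordinary and $\mult_O(F)\le 2n-3$;
\item[(b)] $n\ge12$ and $\lct_O(F)>\frac12+\frac3{2n}$.
\end{itemize}
Then $X$ is birationally super-rigid.
\end{theorem}

The inequality $\lct(F)\ge\frac12$ holds for \emph{every} $F$ with
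isolated singularities (see \cite{dFEM03} or
Lemma~\ref{lemma:multiplicity}). So for $n\ge12$ super-rigidity can fail
only if $\lct(F)$ is within $\frac3{2n}$ of its least possible value.

\begin{corollary}
Suppose that $n\ge4$ and all singular points of $F$ are ordinary. Then
$X$ is birationally super-rigid if and only if their multiplicities are
at most $2n-3$.
\end{corollary}

Indeed, the projection from a point of larger multiplicity makes $X$
birational to a fibration into rational curves.

\begin{corollary}\label{corollary:multiplicity}
Suppose that $n\ge12$, the singularities of $F$ are isolated, and every
singular point $O\in F$ satisfies
$$
\mult_O(F)\le\max\big\{n/5,\ 2(n-d_O-4)\big\},
$$
where $d_O\ge-1$ is the dimension of the singular locus of the
projectivized tangent cone. Then $X$ is birationally super-rigid.
\end{corollary}

In particular, arbitrary isolated singularities of multiplicity up to
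$n/5$ are allowed. In the following examples $n\ge4$, the only singular
point of $F$ is $O=(1:0:\dots:0)$, and $X$ is factorial and terminal by
Lemma~\ref{lemma:factorial}.

The number $3$ in condition (b) cannot be replaced by a number less than
$2$.

\begin{example}
Let $f=x_1^{2n}+\dots+x_n^{2n}+x_0^n(x_{n-1}^n+x_n^n)$. Then
$\lct(F)=\frac12+\frac2{2n}$. The substitution $t=x_0x_{n-1}$ makes a
general member of the pencil $x_n=\lambda x_{n-1}$ on $X$ birational to a
quasi-smooth Fano hypersurface of degree $2n$ in $\PP(1^{n-1},2,n)$. Thus
$X$ is not birationally super-rigid.
\end{example}

For arbitrary isolated singularities the bound on the multiplicity must
be less than $\lceil2n/3\rceil$.

\begin{example}
Put $k=\lceil2n/3\rceil$, $u=x_0x_n+x_1^2$ and
$f=x_1^{2n}+\dots+x_n^{2n}+\lambda x_0^{2n-2k}u^k$ with $\lambda$
general. Then $\mult_O(F)=k$. The weights $(1,\dots,1,3)$ on the local
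coordinates $x_1,\dots,x_{n-1},u$ define a divisor over $X$ of
discrepancy $1$. The pencil in $|2H|$ spanned by $u$ and $x_n^2$ has
order $3$ along it. So $X$ is not birationally super-rigid by
Theorem~\ref{theorem:NF}.
\end{example}

Birational maps to Fano varieties with canonical singularities were also
excluded in \cite{Ch08}, for ordinary points of multiplicity at most
$2n-4$. Their absence is a stronger property than super-rigidity (see
Proposition~\ref{proposition:canonical}), and for it we find the exact
threshold.

\begin{theorem}\label{theorem:second}
Suppose that $n\ge12$, the singularities of $F$ are isolated, and
$\lct(F)>\frac12+\frac3{2n}$. Then every birational map from $X$ to a
Fano variety with canonical singularities is an isomorphism. For every
$n\ge12$ this conclusion fails for some $F$ with one singular point and
$\lct(F)=\frac12+\frac3{2n}$.
\end{theorem}

The method also applies to singularities that are not isolated.

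\begin{theorem}\label{theorem:third}
Suppose that $\dim\Sing(F)\le\delta$, where $0\le\delta\le n-5$, and
$$
\lct(F)>\frac{n+1}{2(n-\delta-4)}.
$$
Then $X$ is birationally super-rigid, and every birational map from $X$
to a Fano variety with canonical singularities is an isomorphism.
\end{theorem}

We do not determine the optimal threshold for super-rigidity alone; it
lies between $\frac12+\frac2{2n}$ and $\frac12+\frac3{2n}$. The
restriction $n\ge12$, the bound $n/5$ and the bound in
Theorem~\ref{theorem:third} are not claimed to be optimal.

The idea of applying Nadel vanishing to twice a movable boundary, after
bounding its non-klt locus by a result of Pukhlikov, is taken from de
Fernex \cite{dF17} and Zhuang \cite{Zh}; see also \cite{LZ}. For the use
of regularity of multiplier ideals in such questions see \cite{dFEM03},
\cite{SZ}. We use these ideas to produce quadrics and quartics in $\PP^n$
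of high order along a maximal singularity. They are then turned into a
bound for $\lct(F)$ by Proposition~\ref{proposition:arcs}, an inequality
for successive minima (cf.\ \cite{AI20}) that we derive from
\cite{ELM04}. The treatment of ordinary points starts from the blow-up
used in \cite{Ch08}.

\section{Preliminary results.}

A divisorial valuation $v$ on a variety $V$ is a positive multiple of
$\ord_E$ for a prime divisor $E$ over $V$. Its log discrepancy is denoted
by $A_V(v)$. The value of $v$ on a section of a line bundle is its value
on a local equation, and its value on a linear system $\MM$ is the
minimum over the members. A linear system is \emph{movable} if it has no
fixed components, and \emph{big} if it defines a generically finite map.
We freely use inversion of adjunction \cite{Ka07}.

\begin{theorem}\label{theorem:NF}
A terminal Fano variety $V$ with $\mathrm{Cl}(V)=\mathbb ZK_V$ is
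birationally super-rigid if and only if $(V,\frac1m\MM)$ is canonical for
every $m>0$ and every movable $\MM\subset|-mK_V|$.
\end{theorem}

\begin{proof}
See \cite[Theorem 1.26]{CS08}.
\end{proof}

Let $V$ be a normal projective Gorenstein variety, and let
$B=\sum c_i\MM_i$ with $c_i\ge0$ and $\MM_i\subset|L_i|$. The multiplier
ideal $\JJ(V,B)$ consists locally of the functions $\varphi$ such that
$v(\varphi)>v(B)-A_V(v)$ for all divisorial $v$.

\begin{theorem}\label{theorem:Nadel}
Let $D$ be a Cartier divisor such that $D-K_V-\sum c_iL_i$ is nef.
Suppose that this difference is big, or that some $\MM_i$ with $c_i>0$ is
big. Then $H^j(\JJ(V,B)\otimes\OO_V(D))=0$ for $j>0$.
\end{theorem}

\begin{proof}
This is Kawamata--Viehweg vanishing on a log resolution, see
\cite[\S9.4]{La04}. In the second case the required bigness is supplied
by the free part of $\MM_i$.
\end{proof}

\begin{theorem}\label{theorem:Corti}
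Let $D_1,D_2$ be general members of a movable system $\MM$ on a smooth
variety $V$, and let $c>0$.
\begin{enumerate}
\item If $(V,c\MM)$ is not log canonical (respectively, not klt) at a
point $P$, then $\mult_P(D_1\cdot D_2)>4/c^2$ (respectively,
$\ge4/c^2$).
\item If $(V,c\MM)$ has a divisor of negative discrepancy whose center
$T$ has codimension at least $3$, then $\mult_T(D_1\cdot D_2)>4/c^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite[\S3]{Co00} and \cite{Pu00}. Both assertions reduce to a general
surface section by inversion of adjunction.
\end{proof}

\begin{theorem}\label{theorem:Pukhlikov}
Let $V$ be a smooth projective hypersurface with hyperplane class $h$,
and let $Z\equiv rh^k$ be an effective cycle of codimension
$k\le\frac12\dim V$. Then $\mult_T(Z)\le r$ for every subvariety $T$ of
dimension at least $k$.
\end{theorem}

\begin{proof}
See \cite[Proposition 5]{Pu02} and \cite[Remark 4.4]{dFEM03}.
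\end{proof}

The next statement is a reformulation of the inequality of Demailly and
Pham.

\begin{proposition}\label{proposition:DP}
Let $v$ be a divisorial valuation on a smooth variety $V$, with center
$T$ of codimension $r$. Let $\Phi$ be a finite set of effective divisors
containing $T$. Then there are numbers $W_1\ge\dots\ge W_r>0$ such that
$\sum W_i\le A_V(v)$ and
$$
W_1\cdots W_j\cdot\mult_T(D_1\cdots D_j)\ge v(D_1)\cdots v(D_j)
$$
whenever $D_1,\dots,D_j\in\Phi$ intersect properly.
\end{proposition}

\begin{proof}
After rescaling $v$ and taking a general transversal slice, we may assume
that $v$ has integer values and $T$ is a point. Let $t$ be a common
multiple of the numbers $v(D)$, $D\in\Phi$. Put
$\mathfrak a=\{v\ge t\}$, and let
$e_j=e(\mathfrak a^{[j]},\mathfrak m_T^{[r-j]})$ be the mixed
multiplicities. By \cite[Theorem 1.5 and Lemma 2.1]{DP14}, the numbers
$e_{j-1}/e_j$ do not increase, and their sum is at most
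$\lct(\mathfrak a)\le A_V(v)/t$. Put $W_j=te_{j-1}/e_j$. The equation of
$\frac t{v(D_i)}D_i$ lies in $\mathfrak a$, so
$e_j\le\mult_T(D_1\cdots D_j)\prod_{i\le j}\frac t{v(D_i)}$.
\end{proof}

\begin{proposition}\label{proposition:arcs}
Let $v$ be a divisorial valuation on $\PP^n$ with integer values. For an
integer $j\ge0$, let $B_j\subseteq\PP^n$ be the common zero set of all
forms $\varphi$ with $v(\varphi)>j\deg\varphi$. Then
$$
A_{\PP^n}(v)\ge\sum_{j\ge0}\big(n-\dim B_j\big).
$$
\end{proposition}

\begin{proof}
The set $B_0$ is the center of $v$, and $B_j=\PP^n$ for $j\gg0$.
Restricting to a general linear subspace, we may assume that the center
is a point. Choose a general hyperplane at infinity, and take the center
as the origin of $\mathbb A^n$.

By \cite{ELM04}, there is an irreducible closed cylinder $C$ of
codimension $A_{\PP^n}(v)$ in the space of arcs $\gamma(\tau)$ on
$\mathbb A^n$ such that $\ord_\tau\varphi(\gamma)\ge v(\varphi)$ for all
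$\gamma\in C$ and all polynomials $\varphi$. It is invariant under
$\tau\mapsto\lambda\tau$. Let $C_j\subset C$ consist of the polynomial
arcs $a_1\tau+\dots+a_j\tau^j$ with $a_i\in\mathbb C^n$. Then
$C_0=\{0\}$, and $\dim C_j=n(j+1)-A_{\PP^n}(v)$ for $j\gg0$.

Let $j\ge1$ and $\gamma\in C_j$. If $v(\varphi)>j\deg\varphi$, then the
order of the polynomial $\varphi(\gamma)$ exceeds the bound
$j\deg\varphi$ for its degree, so $\varphi(\gamma)=0$. Thus $\gamma$ lies
in $B_j$. Hence $a_j$ lies in the affine cone over the section of $B_j$
at infinity, and this cone has dimension $\dim B_j$. The fiber of the map
$\gamma\mapsto a_j$ over $0$ is $C_{j-1}$. Every component of $C_j$
contains the zero arc, by invariance. Therefore
$\dim C_j\le\dim C_{j-1}+\dim B_j$, and we sum over $j$.
\end{proof}

The following variant of a proposition in \cite[\S2]{Ch08} allows one
more degree.

\begin{proposition}\label{proposition:space}
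Let $S\subset\PP^N$ be a smooth hypersurface of degree $\mu$, where
$N\ge3$ and $2\le\mu\le2N-1$. Let $B$ be an effective
$\mathbb Q$-divisor of degree $1$.
\begin{enumerate}
\item If $S\not\subset\mathrm{Supp}(B)$, then $(\PP^N,S+B)$ is log
canonical outside a finite set.
\item The pair $(\PP^N,\frac12S+\frac56B)$ is log canonical.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), all multiplicities of $B$ are at most $1$, and so are those of
$B|_S$ outside a finite set, by Theorem~\ref{theorem:Pukhlikov}. Now
apply inversion of adjunction.

Assertion (2) is clear for $B=S/\mu$. By convexity we may therefore
assume that $S\not\subset\mathrm{Supp}(B)$. Put
$\lambda=\frac{N-1}{2N-1}$. For $0<r<1$, the divisor $r(\lambda S+B)$ has
degree less than $N$, and its multiplier ideal $\JJ$ defines a finite
scheme by (1). Since $H^1(\JJ(-1))=0$ and $H^0(\OO_{\PP^N}(-1))=0$, this
scheme is empty. So $(\PP^N,\lambda S+B)$ is log canonical. Finally, for
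$\theta=1-\frac1{2N}\ge\frac56$ we have
$\theta(\lambda S+B)+(1-\theta)S=\frac12S+\theta B$.
\end{proof}

In the rest of this section $X$ is the double cover from the
introduction, and $\dim\Sing(F)\le\delta$ with $0\le\delta\le n-4$. Let
$\sigma$ be the covering involution. We identify $\Sing(X)$ with
$\Sing(F)$. For a divisorial valuation $v$ on $X$, let $\bar v$ be its
restriction to $\PP^n$. The Hurwitz formula gives
\begin{equation}\label{equation:Hurwitz}
A_{\PP^n}(\bar v)=A_X(v)+v(y),\qquad \bar v(f)=2v(y).
\end{equation}
Since $\pi$ is finite, the multiplicity of an effective cycle on $X$ at
any point is at most its $H$-degree.

\begin{lemma}\label{lemma:factorial}
One has $\mathrm{Cl}(X)=\mathbb ZH$. If $O$ is an isolated singular point
and $\lct_O(F)>\frac n{2n-2}$, then $X$ is terminal at $O$.
\end{lemma}

\begin{proof}
The affine cone over $X$ is a hypersurface that is smooth in codimension
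$3$. So its coordinate ring is factorial by \cite[Exp.\ XI]{SGA2}. If $E$
has center $O$ and $v=\ord_E$, then \eqref{equation:Hurwitz} gives
$A_X(v)>\frac1nA_{\PP^n}(\bar v)\ge1$.
\end{proof}

\begin{remark}\label{remark:big}
Let $\MM\subset|mH|$ be movable, and let $0<c<1/m$ be rational. Write
$c=i/m'$ with $m'=im+j$ and $i,j>0$. The system $\MM'\subset|m'H|$
spanned by $i\MM+|jH|$ is big and movable, and
$\frac1{m'}v(\MM')=c\,v(\MM)$ for every $v$.
\end{remark}

\begin{proposition}\label{proposition:klt}
Suppose that $n-\delta\ge6$, and let $\MM\subset|mH|$ be big and movable.
Then $(X,\frac2m\MM)$ is klt outside a closed set of dimension at most
$\delta+2$.
\end{proposition}

\begin{proof}
Suppose not. Let $\Pi\subset\PP^n$ be a general linear subspace of
codimension $\delta+1$. The hypersurface $V\subset\PP^{n-\delta}$ given
by $w^{2n}=f|_\Pi$ is smooth of dimension at least $5$. Setting $y=w^n$
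defines a finite map from $V$ onto the smooth variety $\pi^{-1}(\Pi)$.
The pull-back $\MM_V$ of $\MM$ is big and movable, and
$(V,\frac2m\MM_V)$ has a non-klt center $T$ with $\dim T\ge2$. Let
$D_1,D_2\in\MM_V$ be general.

If $\codim T\ge3$, then $\mult_T(D_1\cdot D_2)>m^2$ by
Theorem~\ref{theorem:Corti}(2). This contradicts
Theorem~\ref{theorem:Pukhlikov}. If $\codim T=2$, then
$D_1\cdot D_2\ge m^2T$ by Theorem~\ref{theorem:Corti}(1). By the
Lefschetz theorem $\deg T\ge\deg V$, so $D_1\cap D_2=T$. This is
impossible because $\MM_V$ is big.
\end{proof}

\begin{proposition}\label{proposition:forms}
Let $\MM\subset|mH|$ be big and movable, let $0<c\le2$, and let
$0\le q\le n-2$ be an integer. Suppose that $(X,\frac cm\MM)$ is klt
outside a closed set of dimension at most $q$. Let $\mathcal Q$ be a
system of quadrics in $\PP^n$ with finite or empty base locus. Then there
is a system $\mathcal L$ of forms of degree $q+2$ on $\PP^n$, with base
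locus of dimension at most $q$, such that
$$
v(\mathcal L)>\frac cm\,v(\MM)+\frac{q+2-c}2\,v(\mathcal Q)-A_X(v)
$$
for every divisorial valuation $v$ on $X$.
\end{proposition}

\begin{proof}
Let $Z\subseteq Z'$ be the subschemes defined by
$$
\JJ=\JJ\big(X,\tfrac cm\MM\big),\qquad
\JJ'=\JJ\big(X,\tfrac cm\MM+\tfrac{q+2-c}2\pi^*\mathcal Q\big).
$$
They have dimension at most $q$ and agree outside a finite set. For $i>0$
and $l\ge1$ we have $H^i(\OO_X(l))=0$, and $H^i(\JJ(l))=0$ by
Theorem~\ref{theorem:Nadel}. Hence
$H^i(\OO_{Z'}(l))=H^i(\OO_Z(l))=0$ for such $i$ and $l$. For $i>q$ this
holds for all $l$. So the sheaf $\mathcal F=\pi_*\OO_{Z'}$ is
$(q+1)$-regular, and $\mathcal F(q+1)$ is globally generated.

Theorem~\ref{theorem:Nadel} also gives $H^1(\JJ'(q+1))=0$. Since $q+1<n$,
every section of $\OO_X(q+1)$ comes from $\PP^n$. Thus
$H^0(\OO_{\PP^n}(q+1))\to H^0(\mathcal F(q+1))$ is surjective. It follows
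that $\OO_{\PP^n}\to\mathcal F$ is surjective and that its kernel
$\mathcal I=\OO_{\PP^n}\cap\pi_*\JJ'$ is $(q+2)$-regular. The sections of
$\mathcal I(q+2)$ cut out $\pi(Z')$, and they form the required system.
\end{proof}

\section{The proof of Theorem~\ref{theorem:main}.}

Assume the hypotheses of Theorem~\ref{theorem:main}.

We first fix notation at a point $O$ of type (a) and multiplicity $\mu$.
Let $\tilde\PP$ be the blow-up of $\PP^n$ at $O$, with exceptional
divisor $\Lambda$. The proper transform $\tilde F$ meets $\Lambda$
transversally along a smooth hypersurface $S\subset\Lambda$ of degree
$\mu$. Let $\varpi\colon\tilde X\to\tilde\PP$ be the normalization in
$\mathbb C(X)$. Put $\Theta=\varpi^*\Lambda$ and
$\Xi=\Theta_{\mathrm{red}}$.

If $\mu$ is even, then $\tilde X$ is smooth near $\Xi=\Theta$, and $\Xi$
is a double cover of $\Lambda$ branched over $S$. If $\mu$ is odd, then
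$\varpi$ is branched over $\tilde F+\Lambda$, we have $\Theta=2\Xi$ and
$\Xi\cong\Lambda$, and $\tilde X$ has transversal $\mathbb A_1$
singularities along $S\subset\Xi$. In both cases
\begin{equation}\label{equation:K}
K_{\tilde X/X}=\big(n-1-\lfloor\mu/2\rfloor\big)\Theta\ge\Theta.
\end{equation}
Since $\tilde X$ is canonical near $\Xi$, the point $O\in X$ is terminal.
By Lemma~\ref{lemma:factorial}, the variety $X$ is terminal and
$\mathrm{Cl}(X)=\mathbb ZH$.

Suppose that $X$ is not birationally super-rigid. By
Theorem~\ref{theorem:NF} and Remark~\ref{remark:big}, there are a big
movable system $\MM\subset|mH|$ and an exceptional divisor $E$ over $X$
such that
\begin{equation}\label{equation:NF}
v(\MM)>m(A-1),\qquad\text{where } v=\ord_E \text{ and } A=A_X(v).
\end{equation}
Let $D_1,D_2\in\MM$ be general.

\begin{lemma}\label{lemma:smooth}
The center $T$ of $v$ is a singular point of $X$.
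\end{lemma}

\begin{proof}
Suppose not. If $\codim T\ge3$, then Theorem~\ref{theorem:Corti}(2) with
$c=\sqrt2/m$ gives $\mult_T(D_1\cdot D_2)>2m^2$, which exceeds the degree
of this cycle. If $\codim T=2$, then $\mult_T(D_1)>m$. Pull $D_1$ back to
the smooth hypersurface $w^{2n}=f|_\Pi$, where $\Pi$ is a general
hyperplane. Its multiplicity exceeds $m$ along a subvariety of dimension
$n-3\ge1$, contrary to Theorem~\ref{theorem:Pukhlikov}.
\end{proof}

Denote the center of $v$ by $O$.

\begin{lemma}
The point $O$ does not satisfy condition {\rm(a)}.
\end{lemma}

\begin{proof}
Suppose that it does. Write the proper transform of $\MM$ as
$\tilde\MM\sim_{\mathbb Q}mH-\nu\Theta$, where $\nu>0$. The system $|L|$,
where $L=H-\Theta$, is free, so
$0\le\tilde\MM\cdot L^{n-1}=2(m-\nu)$. By \eqref{equation:K} and
\eqref{equation:NF},
\begin{equation}\label{equation:NF-up}
\frac1m v(\tilde\MM)>A_{\tilde X}(v)-1+\Big(1-\frac\nu m\Big)v(\Theta).
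\end{equation}
In particular, $E$ has negative discrepancy for
$(\tilde X,\frac1m\tilde\MM)$. Its center $T\subset\Xi$ has codimension
at least $2$ in $\tilde X$.

Write $\varpi_*(\tilde D_1\cdot\tilde D_2)=Z_0+Z_1$, where $Z_1$ collects
the components contained in $\Lambda$. The cycle $Z_0$ is the proper
transform of $\pi_*(D_1\cdot D_2)$, which has degree $2m^2$. So the
degrees in $\Lambda\cong\PP^{n-1}$ satisfy
\begin{equation}\label{equation:cycles}
\deg(Z_0\cdot\Lambda)\le2m^2,\qquad
\deg Z_1\le\tilde\MM^2\cdot L^{n-2}=2(m^2-\nu^2).
\end{equation}

Suppose that $T\not\subset\Sing(\tilde X)$. By \eqref{equation:cycles} we
have $\mult_T(\tilde D_1\cdot\tilde D_2)\le4m^2$. So $\codim T=2$ by
Theorem~\ref{theorem:Corti}(2), and $\mult_T(\tilde D_1)>m\ge\nu$. This
is impossible, because $\tilde D_1|_\Xi\sim_{\mathbb Q}\nu L|_\Xi$ and
$L|_\Xi$ generates $\mathrm{Pic}(\Xi)$. Therefore $\mu$ is odd, $\mu\ge3$
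and $T\subseteq S$. Put $B=\frac1\nu\tilde D_1|_\Xi$. This is an
effective $\mathbb Q$-divisor of degree $1$ on $\Xi\cong\PP^{n-1}$.

\emph{Suppose that $T=S$.} Let $\hat X\to\tilde X$ be the blow-up of $S$.
It is a crepant resolution near $\Xi$, and its exceptional divisor $G$ is
a conic bundle over $S$. Put $g=\ord_G(\tilde\MM)$. The hypersurface
$N=\pi_*D_1$ has degree $2m$ and does not contain the cone over $S$ with
vertex $O$. Since $G$ is $\sigma$-invariant, intersecting $N$ with a
general ruling of this cone gives
$$
2(\nu+g)=\mult_O(N)+\mult_S(\tilde N)\le2m.
$$
So $g\le m-\nu$. Now \eqref{equation:NF-up} shows that $E\ne G$, and that
$E$ has negative discrepancy for $(\hat X,\frac1m\hat\MM)$. Hence
$\hat\MM$ has multiplicity greater than $m$ at a point of a general fiber
of $G\to S$. The degree of $\hat\MM$ on this fiber is $2g$. But
$\nu B\ge gS$, so $2g\le2\nu/\mu<m$, a contradiction.

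Thus $T\subsetneq S$. Put $\tilde R=\frac12\varpi^*\tilde F$ and
$x=A_{\tilde X}(v)-v(\Xi)$. Both $v(\Xi)$ and $v(\tilde R)$ are at least
$\frac12$. Choose a divisor $\Gamma\supset\varpi(T)$ such that
$\Lambda+\tilde F+\Gamma$ has normal crossings at the generic point of
$\varpi(T)$. Then $(\tilde X,\Xi+\tilde R+\varpi^*\Gamma)$ is log
canonical at the generic point of $T$. Together with
\eqref{equation:NF-up}, this gives
\begin{equation}\label{equation:x}
x\ge\frac32,\qquad \frac1mv(\tilde\MM)>x+\frac12-\frac\nu m.
\end{equation}
Note that $\mathrm{Diff}_\Xi(0)=\tilde R|_\Xi=\frac12S$.

\emph{Suppose that $\dim T>0$.} Write
$B=\frac\theta\mu S+(1-\theta)B'$, where $0\le\theta\le1$ and $B'$ is
effective of degree $1$ and does not contain $S$. Put
$c=(1-\theta+2\theta/\mu)^{-1}$ and $\gamma=c(1-\theta)\le1$. Then
$$
\mathrm{Diff}_\Xi\big(\gamma\tilde R+\tfrac c\nu\tilde D_1\big)
=S+\gamma B'.
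$$
By Proposition~\ref{proposition:space}(1), the pair
$(\tilde X,\Xi+\gamma\tilde R+\frac c\nu\tilde D_1)$ is log canonical at
the generic point of $T$. Hence
$$
\frac1\nu v(\tilde\MM)\le(1-\theta)\Big(x-\frac12\Big)
+\theta\,\frac{2x}\mu\le x-\frac12,
$$
because $\mu\ge3$ and $x\ge\frac32$. This contradicts \eqref{equation:x},
since $\nu\le m$.

\emph{So $T$ is a point.} By Proposition~\ref{proposition:space}(2), the
pair $(\tilde X,\Xi+\frac5{6\nu}\tilde D_1)$ is log canonical near $\Xi$.
Thus $v(\tilde\MM)\le\frac65\nu x$, and \eqref{equation:x} gives
$$
\frac\nu m>\frac{x+1/2}{6x/5+1}\ge\frac57 .
$$
In particular, $2\nu^2>m^2$.

Let $\psi\colon U\to\tilde\PP$ be the local cover of degree $4$ obtained
by extracting square roots of the equations of $\Lambda$ and $\tilde F$.
It is smooth, and it is a double cover of $\tilde X$ that is \'etale in
codimension one. Let $o\in U$ be the point over $T$, and let $\MM_U$ and
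$Z$ be the pull-backs of $\tilde\MM$ and $\tilde D_1\cdot\tilde D_2$. An
extension of $v$ to $U$ satisfies $v(\mathfrak m_o)\ge\frac12$ and
$\frac1mv(\MM_U)>A_U(v)-1$. Hence
$(U,\frac1m\MM_U+\Sigma_1+\Sigma_2)$ is not log canonical at $o$, where
$\Sigma_1,\Sigma_2$ are general smooth hypersurfaces through $o$. As
$n\ge4$, we can restrict to $\Sigma_1\cap\Sigma_2$ and apply
Theorem~\ref{theorem:Corti}(1). We get $\mult_o(Z)>4m^2$.

On the other hand, $Z=Z_0'+Z_1'$ with $\psi_*Z_i'=2Z_i$. The divisor
$\psi^*\Lambda$ has multiplicity $2$ at $o$, so \eqref{equation:cycles}
gives
$$
2\mult_o(Z_0')\le\mult_o(Z_0'\cdot\psi^*\Lambda)
\le2\deg(Z_0\cdot\Lambda)\le4m^2.
$$
Also $\mult_o(Z_1')\le2\deg Z_1\le4(m^2-\nu^2)<2m^2$. Thus
$\mult_o(Z)<4m^2$, a contradiction.
\end{proof}

Therefore $O$ satisfies (b), and $n\ge12$. \emph{In the rest of this
section we use only the non-strict inequality}
\begin{equation}\label{equation:weak}
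v(\MM)\ge m(A-1).
\end{equation}
Put $e=v(y)$. Both $A$ and $e$ are integers. By (b) and
\eqref{equation:Hurwitz},
\begin{equation}\label{equation:e}
e<\frac{nA}3 .
\end{equation}
Since $A+e=A_{\PP^n}(\bar v)\ge n$, we have $A\ge3$.

Let $\NN$ be the system of degree $2m$ on $\PP^n$ spanned by the norms
$s\cdot\sigma(s)$ of the sections $s$ of $\MM$. It is movable. The
valuation $v'=v\circ\sigma$ has the same center as $v$, so
\begin{equation}\label{equation:norm}
\bar v(\NN)\ge v(\MM)+v'(\MM)>m(A-1).
\end{equation}

\begin{lemma}\label{lemma:nine-fifths}
The pair $(X,\frac9{5m}\MM)$ is klt outside $\Sing(X)$.
\end{lemma}

\begin{proof}
Otherwise there is a divisorial valuation $w$ with center not in
$\Sing(X)$ such that $A_X(w)\le\frac95\eta$, where $\eta=w(\MM)/m$. Apply
Propositions~\ref{proposition:klt} and~\ref{proposition:forms} with
$c=q=2$ and the system of all quadrics. We obtain quartics of value at
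least $\eta/5$ whose base locus has dimension at most $2$. The divisors
$D_1,D_2$ and $n-4$ general such quartics intersect properly on $X$. For
$j\ge2$, the intersection of the first $j$ of them has degree
$2m^24^{j-2}$.

Put $b_1=b_2=\eta/\sqrt2$ and $b_3=\dots=b_{n-2}=\eta/20$.
Proposition~\ref{proposition:DP} gives
$W_1\cdots W_j\ge b_1\cdots b_j$ for $2\le j\le n-2$. This also holds for
$j=1$, because $W_1\ge W_2$. As the $b_i$ do not increase, summation by
parts yields
$$
\sum_{i\le n-2}(W_i-b_i)\ge\sum_{i\le n-2}b_i\log(W_i/b_i)\ge0.
$$
So $A_X(w)\ge(\sqrt2+\frac{n-4}{20})\eta>\frac95\eta$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:three}
One has $A=3$, $e=n-1$ and $A_{\PP^n}(\bar v)=n+2$.
\end{lemma}

\begin{proof}
Let $\kappa\ge2$ be the largest integer such that the system $\mathcal Q$
of quadrics of value at least $\kappa$ has finite base locus. By
Lemma~\ref{lemma:nine-fifths}, Proposition~\ref{proposition:forms}
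applies with $c=\frac95$ and $q=0$. The maximality of $\kappa$ gives
$\kappa>\frac95(A-1)+\frac1{10}\kappa-A$, that is,
\begin{equation}\label{equation:kappa}
\kappa>\frac89A-2 .
\end{equation}
Now apply Proposition~\ref{proposition:forms} with $c=q=2$. We get
quartics of value greater than $A-2+\kappa$, hence at least $A-1+\kappa$,
whose base locus has dimension at most $2$. Put
$k=\lceil(A-1+\kappa)/4\rceil$.

Consider the sets $B_j$ of Proposition~\ref{proposition:arcs} for
$\bar v$. We have $\dim B_j=0$ for $j<\lceil\kappa/2\rceil$ and
$\dim B_j\le2$ for $j<k$. By \eqref{equation:norm}, we also have
$\dim B_j\le n-2$ for $j<\lceil A/2\rceil$. Hence
\begin{equation}\label{equation:sum}
A+e\ge2\lceil A/2\rceil+(n-4)k+2\lceil\kappa/2\rceil .
\end{equation}

Suppose that $A\ge4$. We claim that $3k\ge A$ and
$8k+2\lceil\kappa/2\rceil\ge4A$. For $A\le10$ this follows from the
bounds
$$
\begin{array}{c|ccccccc}
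A&4&5&6&7&8&9&10\\ \hline
\kappa\ge&2&3&4&5&6&7&7\\
k\ge&2&2&3&3&4&4&4
\end{array}
$$
given by \eqref{equation:kappa}. For $A\ge11$, inequality
\eqref{equation:kappa} gives $3\kappa\ge2A+2$. Then
$k\ge(5A-1)/12\ge A/3$ and $8k+\kappa\ge2A-2+3\kappa\ge4A$. This proves
the claim. Now \eqref{equation:sum} gives $e\ge(n-12)k+4A\ge nA/3$,
contrary to \eqref{equation:e}.

So $A=3$. Then $e\ge n-1$ by \eqref{equation:sum}, and $e<n$ by
\eqref{equation:e}.
\end{proof}

To exclude the remaining case, we show that $v$ is almost invariant under
$\sigma$.

\begin{lemma}\label{lemma:symmetry}
For every non-zero $s\in\OO_{X,O}$ one has $v'(s)\ge(1-\frac1n)v(s)$.
\end{lemma}

\begin{proof}
We may assume that $v'(s)<v(s)$. Then $v'=\ord_{E'}$ with $E'\ne E$, and
$\bar v=\ord_{\bar E}$ for a prime divisor $\bar E$ over $\PP^n$. Put
$\gamma=3/n\le1/4$. By (b), the pair $(\PP^n,\frac{1+\gamma}2F)$ is klt
near $O$. Its log discrepancy at $\bar E$ is
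$n+2-(1+\gamma)(n-1)=\gamma$.

By \cite[Corollary 1.4.3]{BCHM}, over a neighborhood of $O$ there is a
projective birational morphism from a $\mathbb Q$-factorial variety
$\bar Y$ whose only exceptional divisor is $\bar E$. Since $\PP^n$ is
smooth, $-\bar E$ is relatively ample. Let $Y$ be the normalization of
$\bar Y$ in $\mathbb C(X)$, and let $R_Y$ be its ramification divisor.
The divisor $\bar E$ pulls back to $E+E'$, and the pair
$(Y,\gamma R_Y+(1-\gamma)(E+E'))$ is klt.

Let $\Sigma\subset Y$ be the preimage of an intersection of $n-2$ general
very ample divisors on $\bar Y$. It is a normal $\sigma$-invariant
surface. Let $R,C,C'$ be the curves cut on it by $R_Y,E,E'$. The curves
$C,C'$ are complete, and $(\Sigma,\gamma R+(1-\gamma)(C+C'))$ is klt.

We claim that $C\cdot C'\ge R\cdot C'$. Let $o\in R\cap C'$. This point
is fixed by $\sigma$, so $o\in C$. The germ $(\Sigma,o)$ is a quotient
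singularity. Pull the three curves back to its smooth cover
$(\mathbb C^2,0)$ that is \'etale outside $0$. The involution lifts to
this cover; the lift exchanges $C$ and $C'$ and preserves $R$. The klt
condition gives
$$
\gamma\mult_0(R)+2(1-\gamma)\mult_0(C)<2,
$$
so all three curves are smooth on the cover. The curves $C$ and $C'$ are
transversal there, since two tangent smooth curves have log canonical
threshold at most $\frac34\le1-\gamma$. By symmetry $R$ is tangent to
neither of them. Hence $(C\cdot C')_o=(R\cdot C')_o$, and the claim
follows.

Put $\ell=-(C+C')\cdot C'>0$. The divisor of $y$ on $\Sigma$ is
$R+e(C+C')$, so $R\cdot C'=e\ell$. Intersecting the divisor of $s$ with
$C'$, we obtain
$$
v'(s)\,\ell\ge\big(v(s)-v'(s)\big)\,C\cdot C'
\ge\big(v(s)-v'(s)\big)\,e\ell .
$$
Since $e=n-1$, this is the required inequality.
\end{proof}

\begin{lemma}\label{lemma:monomial}
In suitable affine linear coordinates $x_1,\dots,x_n$ centered at $O$,
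the valuation $\bar v$ is monomial with weights $(1,\dots,1,2,2)$.
\end{lemma}

\begin{proof}
Put $l=2m$. By Lemma~\ref{lemma:symmetry} and \eqref{equation:weak}, the
movable system $\NN$ of degree $l$ satisfies
$\bar v(\NN)\ge(2-\frac1n)l$. Since $A_{\PP^n}(\bar v)=n+2<2n$, we have
$\bar v(\mathfrak m_O)=1$.

Blow up the successive centers $T_0=O,T_1,\dots$ of $\bar v$, working
near their generic points, until the center is a divisor. The values of
$\bar v$ on the exceptional divisors do not increase, so they all equal
$1$. Therefore
$$
\sum_{i\ge1}(\codim T_i-1)=2,\qquad \bar v(\NN)=\sum_{i\ge0}m_i,
$$
where $m_i$ is the multiplicity of the proper transform of $\NN$ along
$T_i$.

Suppose that there are two centers $T_1,T_2$ of codimension $2$. The
restriction of $\NN$ to a general plane through $O$ is movable and has
three infinitely near base points of multiplicities at least
$m_0,m_1,m_2$. So $\sum m_i^2\le l^2$, and
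$\bar v(\NN)\le\sqrt3\,l<(2-\frac1n)l$, a contradiction.

Hence $\bar v$ is obtained by blowing up a subvariety $T_1$ of
codimension $2$ in the exceptional $\PP^{n-1}$. Write a member of $\NN$
as a sum $\sum_{i\le l}\varphi_i$ of homogeneous polynomials. Its value
is $\min_i(i+\mult_{T_1}\varphi_i)$. Thus $\NN$ has multiplicity at least
$(1-\frac1n)l$ along the cone over $T_1$, which has codimension $2$ in
$\PP^n$. Since $\NN$ is movable, $(1-\frac1n)^2\deg T_1\le1$. So $T_1$ is
linear, and we may take it to be $x_{n-1}=x_n=0$.
\end{proof}

\begin{lemma}\label{lemma:last}
Every non-zero section $s$ of $lH$ satisfies $v(s)\le2l$.
\end{lemma}

\begin{proof}
The restriction of $f$ to $x_{n-1}=x_n=0$ is not a square, and in
particular is not zero. Otherwise $f=g^2+x_{n-1}g_1+x_ng_2$, and $F$ is
singular along the set $x_{n-1}=x_n=g=g_1=g_2=0$ of dimension at least
$n-5>0$.

In the coordinates of Lemma~\ref{lemma:monomial}, put
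$\lambda=x_n/x_{n-1}$. Then $s=x_{n-1}^j(a+by)$, where
$a,b\in\mathbb C[\lambda][x_1,\dots,x_{n-1}]$ are not both divisible by
$x_{n-1}$. The polynomial $a^2-b^2f$ has degree at most $2(l-j)$ in the
variables $x_i$. By the previous paragraph it is not divisible by
$x_{n-1}$. As $\lambda$ has weight $0$ and $x_1,\dots,x_{n-2}$ have
weight $1$, its value is at most $2(l-j)$. Since $v(a-by)\ge0$, we get
$v(s)\le2j+2(l-j)=2l$.
\end{proof}

The big system $\MM$ contains algebraically independent sections
$s_0,\dots,s_n$. By \eqref{equation:weak} and Lemma~\ref{lemma:last},
they all have value $2m$. The restrictions of the $n$ functions $s_i/s_0$
to $E$ are algebraically dependent, because $\dim E=n-1$. So some
non-zero form of degree $r$ in $s_0,\dots,s_n$ has value greater than
$2mr$. This contradicts Lemma~\ref{lemma:last} and completes the proof of
Theorem~\ref{theorem:main}.

\section{The proof of Theorems~\ref{theorem:second} and
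\ref{theorem:third}.}

We use the following form of the Noether--Fano criterion (cf.\
\cite{Ch00} and \cite[\S2]{Ch08}).

\begin{proposition}\label{proposition:canonical}
Suppose that $X$ is terminal and $\mathrm{Cl}(X)=\mathbb ZH$. The
following conditions are equivalent, and they imply that $X$ is
birationally super-rigid:
\begin{enumerate}
\item $(X,\frac1m\MM)$ is terminal for every big movable
$\MM\subset|mH|$;
\item every birational map from $X$ to a Fano variety with canonical
singularities is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (1) implies super-rigidity by Remark~\ref{remark:big} and
Theorem~\ref{theorem:NF}.

Assume (1). Let $p\colon W\to X$ and $q\colon W\to Y$ resolve a
birational map to a canonical Fano variety $Y$. Put $L=q^*(-lK_Y)$, where
$-lK_Y$ is very ample. Then $p^*(mH)\sim L+G$ for some $m$ and an
effective $p$-exceptional $G$. We have
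$K_W+\frac1mL\sim_{\mathbb Q}N$ and $K_W+\frac1lL\sim_{\mathbb Q}N'$.
Here $N'$ is effective and $q$-exceptional, and by (1) the divisor $N$ is
a positive combination of all $p$-exceptional divisors. Neither $N$ nor
$N'$ is big, so $m=l$ and $N=N'$. Thus $G$ is $q$-exceptional and
$q$-nef, and $G=0$ by the negativity lemma. Since $H$ and $-K_Y$ are
ample, $q\circ p^{-1}$ is an isomorphism.

Assume that (1) fails. By Remark~\ref{remark:big}, there is a big movable
$\MM$ such that $(X,\frac1m\MM)$ is canonical and not terminal. Take a
resolution $p\colon W\to X$ on which the proper transform of $\MM$ is
free, with general member $L$. By \cite[Corollary 1.1.5]{BCHM}, the big
divisors $K_W+(\frac1m+\varepsilon)L$ have the same canonical model $Y$
for all small $\varepsilon>0$. We may assume that $q\colon W\to Y$ is a
morphism. Then $K_Y$ and $L_Y=q_*L$ are $\mathbb Q$-Cartier, and
$$
K_W+\big(\tfrac1m+\varepsilon\big)L\ge
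q^*\big(K_Y+(\tfrac1m+\varepsilon)L_Y\big).
$$
In particular, $Y$ is canonical. Letting $\varepsilon\to0$, we see that
the nef divisor $q^*(K_Y+\frac1mL_Y)$ has degree zero with respect to
$p^*H$. So it is numerically trivial, and $-K_Y\equiv\frac1mL_Y$ is
ample. The map $q\circ p^{-1}$ is not an isomorphism, because
$(X,(\frac1m+\varepsilon)\MM)$ is not canonical. Thus (2) fails.
\end{proof}

\begin{lemma}\label{lemma:smooth-II}
Under the hypotheses of Theorem~\ref{theorem:second} or
Theorem~\ref{theorem:third}, the pair $(X,\frac1m\MM)$ is terminal
outside $\Sing(X)$ for every big movable $\MM\subset|mH|$.
\end{lemma}

\begin{proof}
In Theorem~\ref{theorem:second} put $\delta=0$. In
Theorem~\ref{theorem:third}, the bound $\lct(F)\le1$ forces
$n-\delta>\frac{n+9}2$. So $n-\delta\ge6$ in both cases. Centers of
codimension at least $3$ are excluded as in Lemma~\ref{lemma:smooth}.
Along a center of codimension $2$ the multiplicity of $\MM$ would be at
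least $m$. Then $(X,\frac2m\MM)$ would not be klt there, contrary to
Proposition~\ref{proposition:klt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:second}]
We showed in the previous section that \eqref{equation:weak} is
impossible at a point of type (b). So the first assertion follows from
Lemma~\ref{lemma:smooth-II} and
Proposition~\ref{proposition:canonical}.

For the second assertion, give the affine coordinates $x_1,\dots,x_n$ the
weights $(1,\dots,1,2,3)$. Let $f$ be a general combination of the
monomials of degree at most $2n$ and weight at least $2n$. These include
all $x_i^{2n}$, so the origin is the only singular point of $F$ by the
Bertini theorem. The weights show that $\lct(F)\le\frac{n+3}{2n}$.

The point $\frac{2n}{n+3}(1,\dots,1)$ is a convex combination of the
exponents of
$$
x_i^{2n},\qquad x_{n-1}^n,\qquad x_i^{2n-6}x_n^2\qquad(1\le i\le n-2),
$$
where the three groups receive the total coefficients $\frac1{n+3}$,
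$\frac2{n+3}$ and $\frac n{n+3}$, spread evenly over $i$. Hence
$\lct(F)=\frac{n+3}{2n}$ by Howald's formula \cite{Ho01} and the
generality of $f$. By Lemma~\ref{lemma:factorial}, the variety $X$ is
terminal and $\mathrm{Cl}(X)=\mathbb ZH$.

The monomial valuation with these weights extends to a valuation
$v=\ord_E$ on $X$ with $v(y)=n$ and $A_X(v)=3$. The cubics
$x_{n-1}^3,x_0x_n^2,x_1x_n^2,\dots,x_n^3$ span a big movable system
$\MM\subset|3H|$ with $v(\MM)=6$. So $(X,\frac13\MM)$ is not terminal,
and Proposition~\ref{proposition:canonical} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:third}]
Let $v=\ord_E$ have center in $\Sing(X)$. Put $A=A_X(v)$ and $e=v(y)$.
The hypothesis and \eqref{equation:Hurwitz} give
\begin{equation}\label{equation:e-II}
e<\frac{n-\delta-4}{\delta+5}\,A .
\end{equation}
As $A+e\ge n-\delta>\frac{n+1}2$, we get $A>2$. So $X$ is terminal.

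Suppose that \eqref{equation:weak} holds for a big movable $\MM$. Apply
Proposition~\ref{proposition:forms} with $c=2$, $q=\delta+2$ and the
system of all quadrics. We get forms of degree $\delta+4$ and value at
least $A-1$ whose base locus has dimension at most $\delta+2$. Put
$k=\lceil\frac{A-1}{\delta+4}\rceil$, so that $A\le(\delta+5)k$. Then
$\dim B_j\le\delta+2$ for $j<k$. Inequality \eqref{equation:norm} still
holds, so $\dim B_j\le n-2$ for $j<\lceil A/2\rceil$.
Proposition~\ref{proposition:arcs} gives $A+e\ge A+(n-\delta-4)k$,
contrary to \eqref{equation:e-II}. We conclude by
Lemma~\ref{lemma:smooth-II} and
Proposition~\ref{proposition:canonical}.
\end{proof}

\section{The proof of Corollary~\ref{corollary:multiplicity}.}

\begin{lemma}\label{lemma:multiplicity}
Suppose that $F$ has isolated singularities and $\lct_O(F)<1$. Write
$\lct_O(F)=\frac12+\frac\Delta{2n}$ and $\rho=2n/\mult_O(F)$. Then
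$2\Delta\ge\rho-1-\log\rho$.
\end{lemma}

\begin{proof}
Let $w$ compute $\lct_O(F)$. Its center is $O$. Normalize it by
$w(f)=2n$, so that $A_{\PP^n}(w)=n+\Delta$. For small $\varepsilon>0$ the
ideal $\JJ=\JJ(\PP^n,(1-\varepsilon)F)$ does not depend on $\varepsilon$.
It defines a finite scheme, and $w(\JJ)\ge n-\Delta$. We have
$H^1(\JJ(n-1))=0$ by Theorem~\ref{theorem:Nadel}, so $\JJ$ is $n$-regular
and $\JJ(n)$ is globally generated.

Put $\theta=1-\Delta/n>0$. Apply Proposition~\ref{proposition:DP} to $F$
and $n$ general sections of $\JJ(n)$. We get $W_1\ge\rho\ge1$ and
$W_1\cdots W_n\ge\theta^n$. Using
$W_i\ge\theta+\theta\log(W_i/\theta)$ for $i\ge2$, we obtain
$$
n+\Delta\ge\sum W_i\ge W_1+(n-1)\theta-\theta\log(W_1/\theta).
$$
Hence $2\Delta\ge W_1-\theta-\theta\log(W_1/\theta)\ge0$, and so
$\theta\le1$. For $\theta\le W_1$ the middle expression increases in
$W_1$ and decreases in $\theta$, which gives the result.
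\end{proof}

We check condition (b) at a singular point $O$ of multiplicity $\mu$. We
may assume that $\lct_O(F)<1$. If $\mu\le n/5$, then $\rho\ge10$, and
Lemma~\ref{lemma:multiplicity} gives $2\Delta\ge9-\log10>6$.

Suppose that $\mu\le2(n-d_O-4)$. By semicontinuity, $\lct_O(F)$ is at
least the threshold of the tangent cone. This is a cone of degree $\mu$
in $\mathbb C^n$ whose singular locus has codimension $n-d_O-1$. By
\cite{dFEM03}, its threshold is at least $\min\{1,(n-d_O-1)/\mu\}$, which
exceeds $\frac{n+3}{2n}$. So Corollary~\ref{corollary:multiplicity}
follows from Theorem~\ref{theorem:main}.

\begin{thebibliography}{99}

\bibitem{AI20}
F.~Ambro, A.~Ito, \emph{Successive minima of line bundles}, Adv. Math.
\textbf{365} (2020), 107045.

\bibitem{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal
models for varieties of log general type}, J. Amer. Math. Soc.
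\textbf{23} (2010), 405--468.

\bibitem{Ch00}
I.~Cheltsov, \emph{Log pairs on birationally rigid varieties}, J. Math.
Sci. \textbf{102} (2000), 3843--3875.

\bibitem{Ch08}
I.~Cheltsov, \emph{Double spaces with isolated singularities}, Sb. Math.
\textbf{199} (2008), 291--306; arXiv:math/0405194.

\bibitem{CP}
I.~Cheltsov, J.~Park, \emph{Sextic double solids}, arXiv:math/0404452.

\bibitem{CS08}
I.~Cheltsov, C.~Shramov, \emph{Log canonical thresholds of smooth Fano
threefolds}, Russian Math. Surveys \textbf{63} (2008), 859--958.

\bibitem{Co00}
A.~Corti, \emph{Singularities of linear systems and 3-fold birational
geometry}, L.M.S. Lecture Note Series \textbf{281} (2000), 259--312.

\bibitem{dF17}
T.~de Fernex, \emph{Birational rigidity of singular Fano hypersurfaces},
Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{17} (2017), 911--929.

\bibitem{dFEM03}
T.~de Fernex, L.~Ein, M.~Musta\c t\u a, \emph{Bounds for log canonical
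thresholds with applications to birational rigidity}, Math. Res. Lett.
\textbf{10} (2003), 219--236.

\bibitem{DP14}
J.-P.~Demailly, H.~H.~Pham, \emph{A sharp lower bound for the log
canonical threshold}, Acta Math. \textbf{212} (2014), 1--9; numbering as
in arXiv:1201.4086.

\bibitem{ELM04}
L.~Ein, R.~Lazarsfeld, M.~Musta\c t\u a, \emph{Contact loci in arc
spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux} (North-Holland, Amsterdam
1968).

\bibitem{Ho01}
J.~Howald, \emph{Multiplier ideals of monomial ideals}, Trans. Amer.
Math. Soc. \textbf{353} (2001), 2665--2671.

\bibitem{Is80}
V.~Iskovskikh, \emph{Birational automorphisms of three-dimensional
algebraic varieties}, J. Soviet Math. \textbf{13} (1980), 815--868.

\bibitem{IM71}
V.~Iskovskikh, Yu.~Manin, \emph{Three-dimensional quartics and
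counterexamples to the L\"uroth problem}, Mat. Sbornik \textbf{86}
(1971), 140--166.

\bibitem{Ka07}
M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent.
Math. \textbf{167} (2007), 129--133.

\bibitem{KOP}
I.~Krylov, T.~Okada, E.~Paemurru, \emph{Local inequalities for $cA_k$
singularities}, arXiv:2508.21676.

\bibitem{KOPP}
I.~Krylov, T.~Okada, E.~Paemurru, J.~Park, \emph{$2n^2$-inequality for
$cA_1$ points and applications to birational rigidity},
arXiv:2205.12743.

\bibitem{La04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II} (Springer,
Berlin 2004).

\bibitem{LZ}
Y.~Liu, Z.~Zhuang, \emph{Birational superrigidity and K-stability of
singular Fano complete intersections}, arXiv:1803.08871.

\bibitem{Mu10}
R.~Mullany, \emph{Fano double spaces with a big singular locus}, Math.
Notes \textbf{87} (2010), 444--448.

\bibitem{Pa}
E.~Paemurru, \emph{Birational geometry of sextic double solids with a
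compound $A_n$ singularity}, arXiv:2101.00501.

\bibitem{Pu88}
A.~Pukhlikov, \emph{Birational automorphisms of a double space and a
double quadric}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{52} (1988),
229--239.

\bibitem{Pu97}
A.~Pukhlikov, \emph{Birational automorphisms of double spaces with
singularities}, J. Math. Sci. \textbf{85} (1997), 2128--2141.

\bibitem{Pu00}
A.~Pukhlikov, \emph{Essentials of the method of maximal singularities},
L.M.S. Lecture Note Series \textbf{281} (2000), 73--100.

\bibitem{Pu02}
A.~Pukhlikov, \emph{Birationally rigid Fano hypersurfaces}, Izv. Math.
\textbf{66} (2002), 1243--1269.

\bibitem{Pu15}
A.~Pukhlikov, \emph{Birationally rigid Fano fibre spaces. II}, Izv. Math.
\textbf{79} (2015), 809--837.

\bibitem{SZ}
C.~Stibitz, Z.~Zhuang, \emph{K-stability of birationally superrigid Fano
varieties}, arXiv:1802.08381.

\bibitem{Zh}
Z.~Zhuang, \emph{Birational superrigidity and K-stability of Fano
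complete intersections of index one}, arXiv:1802.08389.

\end{thebibliography}
\end{document}
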